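\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\amin}{\underline{\alpha}}
\newcommand{\fwd}{\overrightarrow{T}}
\newcommand{\bwd}{\overleftarrow{T}}

\title{\bf A Short Proof of Parametric Rates for Entropic Optimal Transport\\ in the Discrete to SubGaussian Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonzalez and Mena recently proved that the empirical entropic potentials between a finitely supported measure and a subGaussian measure have mean squared error of order $n^{-1}$, up to an exponentially small remainder that depends on the dimension. We give a short and elementary proof of their theorem. Evaluating the marginal equations at the atom where the error is largest yields a deterministic inequality that holds for every sample, including samples that miss some atoms. The theorem then follows from the fourth moment of a sample mean. The constant is explicit, and the remainder disappears. The same inequality gives the rates for the coupling density and both barycentric projections in a few more lines.
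\end{abstract}

\section{Introduction}

Entropic optimal transport (EOT) couples two probability measures by minimizing a transport cost plus a relative-entropy penalty \cite{cuturi}. Two dual potentials determine the solution. When the measures are known only through samples, the accuracy of the empirical potentials therefore governs that of the coupling and of the maps derived from it.

For compactly supported measures, the squared error of the potentials decays at the parametric rate $n^{-1}$ \cite{rigollet,pooladian}. Gonzalez and Mena \cite[Theorem~1]{gm} obtained this rate, with a dimension-free leading constant, when one measure has finite support and the other is subGaussian. Their proof is the only one we know. It combines a Hessian bound for the semi-dual, two a priori bounds on the potentials, tail estimates for the subGaussian parameter of the empirical measure, a localized empirical-process bound, and dyadic peeling. It also treats separately the samples in which some atom is underrepresented, and this leaves a remainder that depends on the dimension. Since the unknown is a finite vector that solves explicit equations, one may ask:
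\begin{center}
\textit{Can the parametric rate be read directly from the marginal equations?}
\end{center}

It can. At the atom where the error of the potential is largest, the difference between the empirical and population equations is a sum of nonnegative terms, up to sampling errors in finitely many averages. Keeping one of these terms bounds the error at all atoms at once. The argument uses no concavity, no empirical processes, and no exceptional events.

\paragraph{Contributions.}
\begin{itemize}
\item We prove a deterministic stability inequality for the potentials that requires no smallness assumption and allows atoms of zero empirical mass (Proposition~\ref{prop:stability}).
\item We deduce \cite[Theorem~1]{gm} under the same hypotheses, with an explicit constant and without the remainder (Theorem~\ref{thm:main}). The complete proof is Appendices~\ref{app:stability}--\ref{app:main}.
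\item We recover the rates of \cite{gm} for the coupling density and the barycentric projections (Theorems~\ref{thm:density} and~\ref{thm:bary}).
\end{itemize}

\paragraph{Related work.}
The statements proved here are due to Gonzalez and Mena \cite{gm}, apart from the explicit constant and the removal of the remainder. Their method follows Pooladian, Divol and Niles-Weed \cite{pooladian}. For compact supports, Rigollet and Stromme \cite{rigollet} avoid empirical processes by combining strong concavity with a bound on the empirical gradient at the \emph{population} potentials. We borrow from them the idea of measuring the sampling error only at that point. More recent bounds for the potentials, also for compact supports, appear in \cite{gns,belomestny}. Table~\ref{tab:comparison} compares several of these methods.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Work & Marginals & Main tools\\
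\midrule
This paper & Finite, subGaussian & Marginal equations, Cauchy--Schwarz\\
Gonzalez and Mena \cite{gm} & Finite, subGaussian & Strong concavity, empirical processes\\
Pooladian et al.\ \cite{pooladian} & Finite, compact & Strong concavity, empirical processes\\
Rigollet and Stromme \cite{rigollet} & Compact, compact & Strong concavity, gradient bound\\
Belomestny \cite{belomestny} & Compact, compact & Birkhoff--Hopf theorem, entropy bounds\\
\bottomrule
\end{tabular}
\caption{Proofs of parametric rates for entropic potentials at fixed regularization.}
\label{tab:comparison}
\end{table}

Comparing two solutions of a scaling problem at their extreme ratios is a classical device. It goes back to Sinkhorn's uniqueness argument for matrix scaling \cite{sinkhorn64,sinkhorn67}, and Simons and Yao \cite{simons} use a similar comparison for the Bradley--Terry model. Landa \cite[Lemma~9]{landa} made Sinkhorn's argument quantitative, with constants that involve the smallest and largest entries of the matrix. This is the closest precedent for Proposition~\ref{prop:stability}. Duan, Lyu and Powell \cite{duan} prove, by a fixed-point argument, a stability bound governed by the overlaps between rows, and such an overlap also appears in our proof. Both results assume positive target margins that are already nearly attained. Our inequality holds for arbitrary empirical margins, and its constant is a sample average. These two features allow us to take expectations directly.

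\section{Problem setup and notation}\label{sec:setup}

We write $[K]=\{1,\dots,K\}$ and $\nu[h]=\int h\,\ud\nu$, and we put $\|Z\|_r=(\E|Z|^r)^{1/r}$ for a real random variable $Z$. Fix $\sigma^2>0$ and let $c(x,y)=\|x-y\|^2/2$. For probability measures $P,Q$ on $\RR^d$ with finite second moments, the EOT problem is to minimize
\[
\int c\,\ud\pi+\sigma^2\,\mathrm{KL}(\pi\,\|\,P\otimes Q)
\]
over couplings $\pi$ of $P$ and $Q$. The minimizer is unique, and its density with respect to $P\otimes Q$ is $p(x,y)=e^{(f(x)+g(y)-c(x,y))/\sigma^2}$, where the potentials $f,g$ satisfy, almost everywhere,
\begin{equation}\label{eq:system}
e^{-f(x)/\sigma^2}=\int e^{(g(y)-c(x,y))/\sigma^2}\ud Q(y),\qquad
e^{-g(y)/\sigma^2}=\int e^{(f(x)-c(x,y))/\sigma^2}\ud P(x).
\end{equation}
The potentials are unique up to adding a constant to $f$ and subtracting it from $g$ \cite{csiszar,nutz}. This description of the potentials is all that we use from the theory of EOT.

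\subsection*{Discrete to subGaussian setup}
The hypotheses are those of \cite{gm}.
\begin{itemize}
\item[\textbf{(A)}] $P=\sum_{k=1}^K\alpha_k\delta_{x_k}$, with distinct atoms and $\amin:=\min_k\alpha_k>0$.
\item[\textbf{(B)}] $Y\sim Q$ has mean $\mu$, and $\E e^{\langle z,Y-\mu\rangle}\le e^{\varepsilon^2\|z\|^2/2}$ for every $z\in\RR^d$.
\end{itemize}
Set $\tilde R:=\max_k\|x_k-\mu\|$ and $\lambda:=\varepsilon^2\tilde R^2/\sigma^4$.

\subsection*{Empirical setup and marginal equations}
Let $P_n$ and $Q_n$ be the empirical measures of $n$ i.i.d.\ draws from $P$ and from $Q$. Write $\beta_k:=P_n(\{x_k\})$, which may be zero. Let $f_n,g_n,p_n$ be the potentials and density for $(P_n,Q_n)$. As in \cite{mena,gm}, we work with the canonical extensions: \eqref{eq:system} and its empirical version define $g,g_n$ at every $y\in\RR^d$, and $f_n$ at every atom, observed or not. The additive constants are fixed by the gauge
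\begin{equation}\label{eq:gauge}
\sum_k\alpha_kf(x_k)=\sum_k\alpha_kf_n(x_k)=0.
\end{equation}
Put $p_k:=p(x_k,\cdot)$ and $q_k:=p_n(x_k,\cdot)$. These are positive functions on $\RR^d$, and \eqref{eq:system} says that, for every $k\in[K]$ and $y\in\RR^d$,
\begin{equation}\label{eq:marginals}
Q[p_k]=Q_n[q_k]=1,\qquad \sum_j\alpha_jp_j(y)=\sum_j\beta_jq_j(y)=1.
\end{equation}
In particular, $0<\alpha_kp_k\le1$.

\subsection*{Barycentric projections}
The forward and backward barycentric projections are
\[
\fwd(x_k):=\int y\,p_k(y)\,\ud Q(y),\qquad \bwd(y):=\sum_k\alpha_kp_k(y)\,x_k.
\]
Their empirical versions $\fwd_n,\bwd_n$ have $Q_n,\beta_k,q_k$ in place of $Q,\alpha_k,p_k$.

\section{Estimation rates for the potentials and related objects}\label{sec:rates}

The main result concerns the potentials.

\begin{theorem}\label{thm:main}
Assume \textbf{(A)}, \textbf{(B)} and the gauge \eqref{eq:gauge}. For every $n\ge1$,
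\[
\E\|f_n-f\|_{L^\infty(P)}^2\le\frac Cn,\qquad
\E\|g_n-g\|_{L^2(Q)}^2\le\frac Cn,
\qquad\text{where }
C=\frac{36\,\sigma^4K^3}{\amin^{8}}\,e^{72\lambda}.
\]
\end{theorem}

The constant depends only on $K,\amin,\tilde R,\varepsilon,\sigma^2$. In \cite[Theorem~1]{gm}, the first bound carries an additional term $r_{n,d}\le C_2e^{-cn}$, where $C_2$ depends on $d$. Theorem~\ref{thm:main} is that statement with $r_{n,d}=0$. Our proof does not need the two samples to be independent of each other, and it also covers the variants in \cite[Corollary~1]{gm}.

\begin{corollary}\label{cor:onesample}
The bounds of Theorem~\ref{thm:main} remain true with $L^\infty(P_n)$ in place of $L^\infty(P)$. They also hold when $(f_n,g_n)$ are the potentials for $(P,Q_n)$.
\end{corollary}

The next two results are \cite[Theorems~2 and~3]{gm}. In both, $C'$ denotes a constant that depends only on $K,\amin,\tilde R,\varepsilon,\sigma^2$.

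\begin{theorem}\label{thm:density}
Under \textbf{(A)} and \textbf{(B)},
\[
\E\max_{k\in[K]}\|p_n(x_k,\cdot)-p(x_k,\cdot)\|_{L^2(Q)}^2\le \frac{C'}{n}.
\]
\end{theorem}

\begin{theorem}\label{thm:bary}
Under \textbf{(A)} and \textbf{(B)},
\[
\E\|\bwd_n-\bwd\|_{L^\infty(Q)}^2\le\frac{C'}{n},\qquad
\E\|\fwd_n-\fwd\|_{L^\infty(P)}^2\le\frac{C'd}{n}.
\]
\end{theorem}

\subsection{High-level strategy}\label{sec:strategy}

Define the rescaled errors, and the oscillation of the first, by
\[
u_k:=\frac{f_n(x_k)-f(x_k)}{\sigma^2},\qquad
v(y):=\frac{g_n(y)-g(y)}{\sigma^2},\qquad
D:=\max_ku_k-\min_ku_k.
\]
Then $q_k=p_ke^{u_k+v}$. We bound the errors in terms of
\[
\Delta_n:=\sum_k|\beta_k-\alpha_k|+\sum_k\big|Q_n[\alpha_kp_k]-\alpha_k\big|,
\qquad
H(y):=\max_{j,k}\frac{p_j(y)}{p_k(y)}\ge1.
\]
The quantity $\Delta_n$ is the total sampling error of $2K$ averages of bounded variables, and the function $H$ is not random. Neither involves the empirical potentials.

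\begin{proposition}\label{prop:stability}
Assume \textbf{(A)} and \eqref{eq:gauge}, and let $\eta_n:=\amin^{-2}\Delta_n\,Q_n[H^2]$. For every realization of the samples and every $y\in\RR^d$,
\[
\max_k|u_k|\le e^D-1\le\eta_n,\qquad |v(y)|\le\eta_n+\Delta_nH(y).
\]
\end{proposition}

The subGaussian hypothesis and the form of the cost enter Theorem~\ref{thm:main} only through the moments of $H$.

\begin{proposition}\label{prop:moments}
Under \textbf{(A)} and \textbf{(B)}, for every $m\ge1$,
\[
Q[H^m]\le K^2\amin^{-m}e^{2m(m+1)\lambda}.
\]
\end{proposition}

The bound on the constant $\theta$ in the proof of this proposition is the computation behind \cite[Proposition~3]{gm}. It takes one line, and we need it only for the population problem.

Theorem~\ref{thm:main} follows from the two propositions by Cauchy--Schwarz, because $\|\Delta_n\|_4$ is of order $n^{-1/2}$ while $\|Q_n[H^2]\|_4$ is bounded. All proofs are in Appendix~\ref{app:proofs}.

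\section{Conclusion and future work}

When one marginal has finite support, the parametric rate follows from the marginal equations and a moment bound for the ratios $p_j/p_k$. Unobserved atoms need no separate treatment, and the dimension plays no role in the error of the potentials.

We have not optimized the constant. Like that of \cite{gm}, it is exponential in $\varepsilon^2\tilde R^2/\sigma^4$. Our proof keeps a single term of a nonnegative sum, and using the other terms may give better constants under geometric assumptions on $Q$. The proof also relies on $\amin>0$, so it does not cover a general compactly supported $P$.

\begin{thebibliography}{99}

\bibitem{belomestny}
D.~Belomestny. Uniform statistical convergence of empirical Sinkhorn potentials with exponential and polynomial dependence on the regularization parameter. arXiv:2608.29152, 2026.

\bibitem{csiszar}
I.~Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.}, 3(1):146--158, 1975.

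\bibitem{cuturi}
M.~Cuturi. Sinkhorn distances: Lightspeed computation of optimal transport. In \emph{Advances in Neural Information Processing Systems}, volume~26, 2013.

\bibitem{duan}
D.~Duan, H.~Lyu, and W.~Powell. Scaling limit of Sinkhorn-rescaled random matrices via stability of static Schr\"odinger bridges. arXiv:2604.23461, 2026.

\bibitem{gm}
T.~Gonzalez and G.~Mena. Statistical rates for entropic optimal transport in the discrete to subGaussian regime. arXiv:2609.26647, 2026.

\bibitem{gns}
A.~Gonz\'alez-Sanz, M.~Nutz, and A.~J. Stromme. Finite-sample bounds for regularized optimal transport. arXiv:2606.25947, 2026.

\bibitem{landa}
B.~Landa. Scaling positive random matrices: concentration and asymptotic convergence. arXiv:2012.06393, 2020.

\bibitem{mena}
G.~Mena and J.~Niles-Weed. Statistical bounds for entropic optimal transport: sample complexity and the central limit theorem. In \emph{Advances in Neural Information Processing Systems}, volume~32, 2019.

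\bibitem{nutz}
M.~Nutz. \emph{Introduction to Entropic Optimal Transport}. Lecture notes, Columbia University, 2021.

\bibitem{pooladian}
A.-A. Pooladian, V.~Divol, and J.~Niles-Weed. Minimax estimation of discontinuous optimal transport maps: The semi-discrete case. In \emph{International Conference on Machine Learning}, pages 28128--28150, 2023.

\bibitem{rigollet}
P.~Rigollet and A.~J. Stromme. On the sample complexity of entropic optimal transport. \emph{Ann. Statist.}, 53(1):61--90, 2025.

\bibitem{simons}
G.~Simons and Y.-C. Yao. Asymptotics when the number of parameters tends to infinity in the Bradley--Terry model for paired comparisons. \emph{Ann. Statist.}, 27(3):1041--1060, 1999.

\bibitem{sinkhorn64}
R.~Sinkhorn. A relationship between arbitrary positive matrices and doubly stochastic matrices. \emph{Ann. Math. Statist.}, 35(2):876--879, 1964.

\bibitem{sinkhorn67}
R.~Sinkhorn. Diagonal equivalence to matrices with prescribed row and column sums. \emph{Amer. Math. Monthly}, 74(4):402--405, 1967.

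\end{thebibliography}

\appendix

\section{Proofs of the results in Section~\ref{sec:rates}}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:stability}}\label{app:stability}

\begin{proof}
Choose $a$ and $b$ with $u_a=\max_ku_k$ and $u_b=\min_ku_k$. The gauge \eqref{eq:gauge} gives $u_b\le0\le u_a$, so $\max_k|u_k|\le D\le e^D-1$.

Let $w:=\sum_k\beta_kp_k$. Both $w$ and $1=\sum_k\alpha_kp_k$ lie between $\min_kp_k$ and $\max_kp_k$, and they differ by at most $\Delta_n\max_kp_k$. Hence
\begin{equation}\label{eq:w}
\frac1{p_k}\le H,\qquad \frac{p_k}{w}\le H,\qquad |\log w|\le\frac{|w-1|}{\min_kp_k}\le\Delta_nH.
\end{equation}
The equation $\sum_k\beta_kq_k=1$ reads $e^{-v}=\sum_k\beta_kp_ke^{u_k}$, so
\begin{equation}\label{eq:sandwich}
we^{u_b}\le e^{-v}\le we^{u_a}.
\end{equation}
It follows that $|v|\le D+\Delta_nH$ and that $q_b=p_be^{u_b+v}\le p_b/w\le H$. It remains to prove $e^D-1\le\eta_n$.

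Since $q_ap_k=e^{u_a-u_k}p_aq_k$, the equations \eqref{eq:marginals} give
\[
q_a-p_a=q_a\sum_k\alpha_kp_k-p_a\sum_k\beta_kq_k=\sum_k\big(\alpha_ke^{u_a-u_k}-\beta_k\big)\,p_aq_k.
\]
Multiply by $\alpha_a$ and integrate against $Q_n$. The numbers $m_k:=Q_n[\alpha_ap_aq_k]$ lie in $[0,1]$, because $\alpha_ap_a\le1$ and $Q_n[q_k]=1$. After rearranging, we obtain
\[
\sum_k\alpha_k\big(e^{u_a-u_k}-1\big)m_k
=\alpha_a-Q_n[\alpha_ap_a]+\sum_k(\beta_k-\alpha_k)m_k\le\Delta_n.
\]
Every term on the left is nonnegative by the choice of $a$. Keeping only $k=b$ gives
\[
\amin^2\,(e^D-1)\,Q_n[p_aq_b]\le\Delta_n.
\]
Finally, by Cauchy--Schwarz and the bounds $q_b\le H$ and $1/p_a\le H$,
\[
1=Q_n[q_b]^2\le Q_n[p_aq_b]\;Q_n[q_b/p_a]\le Q_n[p_aq_b]\;Q_n[H^2].
\]
The last two displays give $e^D-1\le\eta_n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:moments}}

\begin{proof}
Fix $j,k$. The terms $g(y)$ and $\|y\|^2$ cancel in the ratio $p_j/p_k$, so
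\[
p_j/p_k=\theta e^{Z},\qquad Z(y):=\langle x_j-x_k,\,y-\mu\rangle/\sigma^2,
\]
for a constant $\theta>0$. By \textbf{(B)} and $\|x_j-x_k\|\le2\tilde R$, we have $Q[e^{tZ}]\le e^{2t^2\lambda}$ for all $t\in\RR$. Since $Q[p_k]=1$ and $p_j\le1/\amin$,
\[
\theta=Q[\theta p_k]=Q[p_je^{-Z}]\le e^{2\lambda}/\amin.
\]
Thus $Q[(p_j/p_k)^m]\le\amin^{-m}e^{2m\lambda+2m^2\lambda}$. Summing over the $K^2$ pairs $(j,k)$ proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
Each of the $2K$ terms of $\Delta_n$ has the form $|n^{-1}\sum_i\xi_i|$, where the $\xi_i$ are i.i.d., centered, and bounded by $1$ in absolute value. For such variables,
\[
\E\Big(\sum_{i=1}^n\xi_i\Big)^4=n\,\E\xi_1^4+3n(n-1)(\E\xi_1^2)^2\le3n^2.
\]
Put $M:=Q[H^8]^{1/4}$. Minkowski's inequality gives $\|\Delta_n\|_4\le2K\cdot3^{1/4}/\sqrt n\le3K/\sqrt n$ and $\|Q_n[H^2]\|_4\le M$. By Cauchy--Schwarz,
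\begin{equation}\label{eq:eta}
\|\eta_n\|_2\le\frac{3KM}{\amin^2\sqrt n}.
\end{equation}
Since $H\ge1$, we also have $\|H\|_{L^2(Q)}\le M$. Proposition~\ref{prop:stability} therefore shows that $\|f_n-f\|_{L^\infty(P)}$ and $\|g_n-g\|_{L^2(Q)}$ are both at most $\sigma^2(\eta_n+M\Delta_n)$, and
\[
\sigma^4\,\E(\eta_n+M\Delta_n)^2\le\frac{36\,\sigma^4K^2M^2}{\amin^4\,n}.
\]
By Proposition~\ref{prop:moments} with $m=8$, $M^2\le K\amin^{-4}e^{72\lambda}$. This gives the stated constant.
\end{proof}

\subsubsection*{Proof of Corollary~\ref{cor:onesample}}
\begin{proof}
The first claim holds because $P_n\ll P$. For the second, take $\beta_k=\alpha_k$ in the proofs above. The first sum in $\Delta_n$ vanishes and nothing else changes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}

\begin{proof}
By \eqref{eq:sandwich}, the ratio $q_kw/p_k=we^{u_k+v}$ lies in $[e^{-D},e^D]$, so it is within $e^D-1\le\eta_n$ of $1$. Also $|w-1|\le\Delta_n/\amin\le\eta_n$. Using \eqref{eq:w}, we get
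\begin{equation}\label{eq:pointwise}
|q_k-p_k|=\frac{p_k}{w}\,\Big|\frac{q_kw}{p_k}-w\Big|\le2\eta_n\frac{p_k}{w}\le2\eta_nH.
\end{equation}
Hence $\max_k\|q_k-p_k\|_{L^2(Q)}\le2M\eta_n$, and the result follows from \eqref{eq:eta} and the bound on $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bary}}

\begin{proof}
By \eqref{eq:marginals}, $\bwd_n-\bwd=\sum_k(\beta_kq_k-\alpha_kp_k)(x_k-\mu)$. By \eqref{eq:pointwise} and $\sum_k\beta_kp_k=w$,
\[
\sum_k|\beta_kq_k-\alpha_kp_k|\le\sum_k\beta_k|q_k-p_k|+\sum_k|\beta_k-\alpha_k|\,p_k\le2\eta_n+\Delta_n/\amin\le3\eta_n.
\]
So $\|\bwd_n(y)-\bwd(y)\|\le3\tilde R\eta_n$ for every $y$, and \eqref{eq:eta} gives the first bound.

For the second, let $h(y):=y-\mu$. Since $Q_n[q_k]=Q[p_k]=1$,
\[
\fwd_n(x_k)-\fwd(x_k)=\underbrace{(Q_n-Q)[h\,p_k]}_{A_k}+\underbrace{Q_n[h\,(q_k-p_k)]}_{B_k}.
\]
By \textbf{(B)}, each coordinate of $h$ has variance at most $\varepsilon^2$ and $L^{16}(Q)$ norm at most $c_0\varepsilon$, for a universal constant $c_0$. Therefore $Q[\|h\|^2]\le d\varepsilon^2$ and, by Minkowski's inequality, $Q[\|h\|^{16}]^{1/16}\le c_0\varepsilon\sqrt d$. The vector $A_k$ is a centered sample mean and $p_k\le1/\amin$, so
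\[
\E\max_k\|A_k\|^2\le\sum_k\frac{Q[\|h\|^2p_k^2]}{n}\le\frac{Kd\varepsilon^2}{\amin^2n}.
\]
By \eqref{eq:pointwise}, $\max_k\|B_k\|\le2\amin^{-2}\Delta_n\,Q_n[H^2]\,Q_n[\|h\|H]$. Apply H\"older's inequality with $\frac12=\frac14+\frac18+\frac18$, and then Minkowski's inequality and Cauchy--Schwarz to the two sample averages:
\[
\Big(\E\max_k\|B_k\|^2\Big)^{1/2}\le\frac{2}{\amin^2}\cdot\frac{3K}{\sqrt n}\cdot Q[H^{16}]^{3/16}\cdot c_0\varepsilon\sqrt d.
\]
Proposition~\ref{prop:moments} with $m=16$ completes the proof.
\end{proof}

\end{document}
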